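# The Schrödinger–Virasoro action is Hamiltonian: a proof by integrating the anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roger and Unterberger proved that the action of the Schrödinger–Virasoro algebra on time-periodic Schrödinger operators is part of a coadjoint action, and is Hamiltonian in that sense. Their proof goes through half-order pseudodifferential symbols and a non-local transformation. We give a short proof that uses only differential operators and integration by parts, and treats all generators and all weights at once. We then recover their exact statement. We also show that the auxiliary coordinates in that statement cannot all be discarded.

## 1. Previous results and what is new

The Schrödinger–Virasoro algebra $\mathfrak{sv}$ was introduced by Henkel [H]. It has a family of actions $d\tilde\sigma_\mu$, $\mu\in\mathbb R$, on the space $\mathcal S^{lin}$ of operators
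$$a(t)\Delta+V(t,r),\qquad \Delta=-2im\,\partial_t-\partial_r^2 ,$$
see [RU06, RU]. Here $m\neq0$, and $a,V$ are smooth and periodic in $t$.

The introduction of [RU] announces that these actions are Hamiltonian for a Poisson structure on $\mathcal S^{lin}$. The authors state this main theorem precisely in their section "The action of $\mathfrak{sv}$ on Schrödinger operators as a coadjoint action". There, $\mathfrak{sv}$ acts by coadjoint operators on a subspace $\mathcal N$ of the dual of a Lie algebra $\mathfrak g$ of pseudodifferential symbols. Forgetting two auxiliary coordinates on $\mathcal N$ gives $d\tilde\sigma_0$. The case $\mu\ne0$ is asserted in a remark, with the computation omitted. I know of no other proof. The monograph [UR] surveys the subject, and [U] gives an unrelated construction for quadratic potentials.

The proof in [RU] realizes $\mathfrak{sv}$ as a quotient of an algebra of half-order symbols. It applies a non-local isomorphism and a time shift, shows that the resulting symbols commute with $\Delta$, and deduces an embedding into $\mathfrak g$. It then computes the coadjoint action separately for the different types of generator.

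Here that chain is replaced by one observation. A generator $X$ fails to be a symmetry of $\Delta$ by a quadratic polynomial $q_X$, its *anomaly*. **The Hamiltonian of $X$ is given by its underlying vector field together with a primitive of $-q_X/2$.** The results are as follows.

* **Theorem A** (Sections 2–3) gives the coadjoint action for every $\mu$. Its proof uses no pseudodifferential symbols and no results on Lie algebra cohomology.
* **Corollary B** (Section 4) is the exact statement of [RU], extended to every $\mu$. Symbols appear only because that statement mentions them. No lemma of [RU] is used, and in particular not its embedding theorem.
* Section 5 contains two complements, not needed for the proof. The theorem holds for arbitrary smooth potentials, whereas the proof in [RU] uses Laurent series in $r$. On the other hand, the announcement in the introduction of [RU] must be understood in the sense of the precise theorem: it is false if the Hamiltonians are required to be functions on $\mathcal S^{lin}$ alone (**Proposition C**).

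The central cocycle and the subspace $\mathcal N$ below are those of [RU]. Similar looped semidirect products appear in [OR]. Taking a primitive of the anomaly is suggested by the familiar Gelfand–Dickey identity $[w\partial^{-1}+\cdots,\partial^2]_+=-2w'$, see [D].

## 2. Setting and statement

Dots denote $t$-derivatives and primes denote $r$-derivatives.

### Coefficients

Let $T=C^\infty(\mathbb R/2\pi\mathbb Z,\mathbb C)$, and let $\int$ be the integral over a period. Let $R=T((r^{-1}))$ be the algebra of Laurent series, and let $\operatorname{res}:R\to T$ take the coefficient of $r^{-1}$. We use only the following properties.

> **(∗)** $R$ is a commutative algebra containing $T[r]$, with commuting derivations $\partial_t,\partial_r$. The map $\operatorname{res}$ is $T$-linear, commutes with $\partial_t$, and kills $r$-derivatives. The form $\int$ kills $t$-derivatives. The pairings $\int xy$ on $T$ and $\int\operatorname{res}(xy)$ on $R$ are nondegenerate.

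In particular, $\operatorname{res}$ kills $T[r]$. These properties also hold in the other convention of [RU], where $T$ consists of Laurent series in $t$ and $\int$ is the residue.

### The action on operators

The algebra $\mathfrak{sv}$ consists of the elements $X=L_f+Y_g+M_h$ with $f,g,h\in T$. Its nonzero brackets are
$$
\begin{aligned}
[L_{f_1},L_{f_2}]&=L_{\dot f_1f_2-f_1\dot f_2}, & [L_f,Y_g]&=Y_{\frac12\dot fg-f\dot g},\\
[Y_{g_1},Y_{g_2}]&=M_{\dot g_1g_2-g_1\dot g_2}, & [L_f,M_h]&=M_{-f\dot h}.
\end{aligned}\tag{1}
$$
These are the commutation relations of its defining realization by the first-order operators $P_X=\xi_X+b_X$, where
$$
\xi_X=-f\partial_t+u_X\partial_r,\qquad u_X=-\tfrac12\dot fr-g,\qquad
b_X=im\left(\tfrac14\ddot fr^2+\dot gr+h\right)-\mu\dot f .
$$
The representation $d\tilde\sigma_\mu$ uses this realization with weight $\mu+2$ on the left and weight $\mu$ on the right. That is,
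$$d\tilde\sigma_\mu(X)D=[P_X,D]-2\dot fD.$$

Since $2u_X'=-\dot f$ and $u_X''=0$, the Leibniz rule gives
$$[P_X,\Delta]=\dot f\Delta+2(im\,\dot u_X+b_X')\partial_r+2im\,\dot b_X+b_X''.$$
The coefficient of $\partial_r$ vanishes. Hence
$$
[P_X,\Delta]=\dot f\Delta+q_X,\qquad
q_X=-2im(\mu-\tfrac14)\ddot f-m^2\left(\tfrac12\dddot fr^2+2\ddot gr+2\dot h\right),\tag{2}
$$
and therefore
$$
d\tilde\sigma_\mu(X)(a\Delta+V)=-(f\dot a+\dot fa)\Delta+\xi_XV-2\dot fV+aq_X.\tag{3}
$$
These formulas make sense for $a\in T$ and $V\in R$.

### The Poisson space

Let $\mathfrak d$ be the Lie algebra of vector fields $\xi=z\partial_t+u\partial_r$ with $z\in T$ and $u\in R$. For $(w,\alpha)\in R\oplus T$, put
$$
\mathcal L_\xi w=\xi w+u'w=z\dot w+(uw)',\qquad
\xi\cdot(w,\alpha)=\big(\mathcal L_\xi w,\ z\dot\alpha+2\operatorname{res}(u'w)\big).\tag{4}
$$
Step 1 below checks that this is a representation. Form the semidirect product with abelian ideal
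$$\mathfrak k=\mathfrak d\ltimes(R\oplus T).$$
Its restricted dual $\mathfrak k^*$ consists of the quadruples $\lambda=(v,V,p,a)\in T\times R\times R\times T$, with the pairing
$$\langle\lambda,(\xi,w,\alpha)\rangle=\int\big(vz+\operatorname{res}(Vu+pw)+a\alpha\big).$$

The linear functions $F_Z=\langle\,\cdot\,,Z\rangle$, $Z\in\mathfrak k$, generate a Poisson algebra with the Kirillov–Kostant–Souriau bracket $\{F_Z,F_{Z_1}\}=F_{[Z,Z_1]}$. The Hamiltonian vector field $\{\,\cdot\,,F_Z\}$ is the coadjoint operator, defined by
$$\langle\operatorname{ad}^*_Z\lambda,Z_1\rangle=-\langle\lambda,[Z,Z_1]\rangle.$$

Finally, set
$$
\mathcal N=\{(v,V,p,a)\in\mathfrak k^*:\ p\in T\},\qquad
w_X=-\frac12\int_0^r q_X\,dr,\qquad J(X)=(\xi_X,w_X,0)\in\mathfrak k .
$$

**Theorem A.** *Let $\mu\in\mathbb R$. The Hamiltonian vector fields $\operatorname{ad}^*_{J(X)}$ preserve $\mathcal N$ and define a representation of $\mathfrak{sv}$ on it. For $X=L_f+Y_g+M_h$, this representation is*
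$$
\begin{aligned}
\delta v&=-f\dot v-2\dot fv-\tfrac12\ddot f\operatorname{res}(rV)-\dot g\operatorname{res}V,\\
\delta V&=\xi_XV-2\dot fV+aq_X,\\
\delta p&=-f\dot p-\dot fp+a\dot f,\\
\delta a&=-f\dot a-\dot fa .
\end{aligned}\tag{5}
$$
*In particular, the surjection $(v,V,p,a)\mapsto a\Delta+V$ intertwines it with $d\tilde\sigma_\mu$. On $\mathcal N$, the Hamiltonians satisfy $\{F_{J(X_1)},F_{J(X_2)}\}=F_{J([X_1,X_2])}$.*

## 3. Proof of Theorem A

**Step 1: formula (4) is a representation.** The $\partial_r$-component of $[\xi_1,\xi_2]$ is $u_{12}=\xi_1u_2-\xi_2u_1$. Differentiating gives
$$u_{12}'=\xi_1(u_2')-\xi_2(u_1').$$
This says that $[\mathcal L_{\xi_1},\mathcal L_{\xi_2}]=\mathcal L_{[\xi_1,\xi_2]}$.

Next, $z\,\partial_t\operatorname{res}y=\operatorname{res}\mathcal L_\xi y$ for every $y\in R$. So the second component of $\xi_1\cdot(\xi_2\cdot(w,\alpha))$ is
$$\xi_1\xi_2\alpha+2\operatorname{res}\big(\xi_1(u_2')\,w+u_2'\mathcal L_{\xi_1}w+u_1'\mathcal L_{\xi_2}w\big).$$
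Antisymmetrizing cancels the last two terms. What remains is $[\xi_1,\xi_2]\alpha+2\operatorname{res}(u_{12}'w)$, as required.

**Step 2: integration by parts.** Let $Z=(z\partial_t+u\partial_r,w,\alpha)$, and give the components of $Z_1$ the index $1$. By (4),
$$
\begin{aligned}
\langle\lambda,[Z,Z_1]\rangle=\int\Big\{&v(z\dot z_1-z_1\dot z)+a\big(z\dot\alpha_1-z_1\dot\alpha+2\operatorname{res}(u'w_1-u_1'w)\big)\\
&+\operatorname{res}\big[V(z\dot u_1+uu_1'-z_1\dot u-u_1u')\big]\\
&+\operatorname{res}\big[p\,(z\dot w_1+(uw_1)'-z_1\dot w-(u_1w)')\big]\Big\}.
\end{aligned}
$$
Move the derivatives off $z_1,u_1,w_1,\alpha_1$ and change the sign. The components of $\operatorname{ad}_Z^*\lambda$ are then
$$
\begin{aligned}
\delta v&=z\dot v+2\dot zv+a\dot\alpha+\operatorname{res}(V\dot u+p\dot w),\\
\delta V&=z\dot V+uV'+(\dot z+2u')V-p'w-2aw',\\
\delta p&=z\dot p+\dot zp+up'-2au',\\
\delta a&=z\dot a+\dot za .
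\end{aligned}\tag{6}
$$
Now take $\lambda\in\mathcal N$ and $Z=J(X)$. Then
$$z=-f,\qquad 2u'=-\dot f,\qquad -2w'=q_X,\qquad \alpha=0,\qquad p'=0.$$
Also $\operatorname{res}(p\dot w)=0$, because $p\dot w$ is a polynomial in $r$. Thus (6) becomes (5). Since $\delta p\in T$, the space $\mathcal N$ is preserved. Comparison with (3) gives the intertwining property.

Formula (6) also shows the following.

> **(7)** For $k\in T$, the element $(0,k,0)$ acts by zero on $\mathcal N$. Its Hamiltonian $\int\operatorname{res}(pk)$ vanishes on $\mathcal N$ as well.

**Step 3: brackets.** Let $X_{12}=[X_1,X_2]$, and abbreviate $\xi_{X_j},q_{X_j},w_{X_j}$ to $\xi_j,q_j,w_j$. By (2), the operator $[P_{X_1},[P_{X_2},\Delta]]$ is a multiple of $\Delta$ plus the function $\xi_1q_2+\dot f_2q_1$. The Jacobi identity therefore gives
$$q_{12}=(\xi_1-\dot f_1)q_2-(\xi_2-\dot f_2)q_1 .$$
On the other hand, $u_X''=0$ and $2u_X'=-\dot f$ give $(\mathcal L_{\xi_X}w)'=(\xi_X-\dot f)w'$. Hence the polynomial
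$$k=\mathcal L_{\xi_1}w_2-\mathcal L_{\xi_2}w_1-w_{12}$$
has zero $r$-derivative, so $k\in T$.

We also have $[\xi_1,\xi_2]=\xi_{12}$. The last component of $[J(X_1),J(X_2)]$ is the residue of a polynomial, so it is zero. Thus
$$[J(X_1),J(X_2)]=J(X_{12})+(0,k,0).$$
By (7), this proves both the representation property and the bracket relation for the Hamiltonians. ∎

## 4. The exact statement of Roger and Unterberger

We recall the objects in which that statement is worded. Write $\partial=\partial_r$. Symbols with coefficients in $R$ are multiplied by the rule $\partial^n y=\sum_{j\ge0}\binom nj(\partial_r^jy)\,\partial^{n-j}$.

The Lie algebra $\mathfrak g$ consists of the pairs $(z\partial_t+W,\alpha)$, where $z,\alpha\in T$ and
$$W=u\partial+b+w\partial^{-1}+O(\partial^{-2}).$$
The first component of its bracket is the commutator. The second component is
$$z_1\dot\alpha_2-z_2\dot\alpha_1+2\operatorname{res}(u_1'w_2-u_2'w_1),$$
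whose last term is the cocycle $2c_3$ of [RU].

A quadruple $(v,V,p,a)$ is regarded as the element $(v\,dt^2;[V\partial^{-2}+p]\,dt,a\,dt)$ of $\mathfrak g^*$. Its value on $(z\partial_t+W,\alpha)$ is
$$\int\Big(vz+\operatorname{Tr}\big((V\partial^{-2}+p)W\big)+a\alpha\Big),$$
where $\operatorname{Tr}$ is the residue of the coefficient of $\partial^{-1}$. In this way $\mathcal N\subset\mathfrak g^*$. In [RU], the coordinates $V,p$ are called $V_{-2},V_0$.

The algebra $D\Psi D_{\le1}$ consists of the half-order symbols $A=\sum_{n\le2}\varphi_n(-2imx)\,\partial_x^{n/2}$. Write
$$\varphi_2=-\tfrac{i}{2m}f,\qquad\varphi_1=-g,\qquad\varphi_0=imh,\qquad X(A)=L_f+Y_g+M_h .$$
Modulo negative orders, we have $[\varphi\partial_x^j,\psi\partial_x^l]\equiv-2im(j\varphi\dot\psi-l\psi\dot\varphi)\partial_x^{j+l-1}$ for $j,l\le1$. These are the relations (1). So $A\mapsto X(A)$ identifies $\mathfrak{sv}$ with $D\Psi D_{\le1}/D\Psi D_{\le-1/2}$.

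Define $I_\mu:D\Psi D_{\le1}\to\mathfrak g$ by
$$
I_\mu(A)=\Big(\varphi_2(t)\Delta+\sum_{n\le2}\varphi_n(t+\eta)\,\partial^n,\ 0\Big),\qquad
\eta=-im\,(r\partial^{-1}+2\mu\partial^{-2}).
$$
Here $\varphi(t+\eta)$ means the Taylor series $\sum_j\varphi^{(j)}(t)\eta^j/j!$. The term $\varphi_2\Delta$ cancels $\varphi_2\partial^2$ and replaces it by $-f\partial_t$. The map $I_0$ is the map $I$ of [RU], written out, and $I_\mu$ is the modification proposed in the remark following their proof.

**Corollary B** (for $\mu=0$, the main theorem of [RU]). *The coadjoint action of $\mathfrak g$, restricted to $I_\mu(D\Psi D_{\le1})$, preserves $\mathcal N$ and descends to an action of $\mathfrak{sv}$. This action is given by (5). On the coordinates $(a,V)$ it is $d\tilde\sigma_\mu$.*

*Proof.* Define a linear surjection
$$\rho:\mathfrak g\to\mathfrak k,\qquad(z\partial_t+W,\alpha)\mapsto(z\partial_t+u\partial_r,\,w,\,\alpha).$$
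We have
$$[u\partial,b]=ub',\qquad[u\partial,\,w\partial^{-1}+O(\partial^{-2})]=(uw)'\partial^{-1}+O(\partial^{-2}),$$
and two symbols of order at most $0$ commute modulo $O(\partial^{-2})$. Hence $\rho$ preserves brackets. Moreover,
$$\operatorname{Tr}\big((V\partial^{-2}+p)W\big)=\operatorname{res}(Vu+pw).$$
So the inclusion $\mathfrak k^*\subset\mathfrak g^*$ is the transpose of $\rho$. It is therefore a Poisson map, and $Z\in\mathfrak g$ acts on $\mathfrak k^*$ as $\rho(Z)$ does.

It remains to read off $\rho(I_\mu(A))$. From $\partial^{-1}r=r\partial^{-1}-\partial^{-2}$ we get, modulo $O(\partial^{-4})$,
$$\eta^2\equiv-m^2\big(r^2\partial^{-2}+(4\mu-1)r\partial^{-3}\big),\qquad\eta^3\equiv im^3r^3\partial^{-3}.$$
The coefficient of $\partial$ in $I_\mu(A)$ is $-im\dot\varphi_2r+\varphi_1=u_{X(A)}$. The coefficient of $\partial^{-1}$ is
$$
\Big[\tfrac1{12}m^2\dddot fr^3+im(\mu-\tfrac14)\ddot fr+\tfrac12m^2\ddot gr^2+m^2\dot hr\Big]+2im\mu\dot g+\varphi_{-1}.
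$$
By (2), the square bracket is $w_{X(A)}$. Thus $\rho(I_\mu(A))=J(X(A))+(0,k,0)$ with $k\in T$. Apply (7) and Theorem A. ∎

## 5. Two complements

### Arbitrary smooth potentials

The proofs above used only (∗). Take instead
$$R=\{\phi(t,r)/Q(r):\ \phi\in C^\infty(\mathbb R/2\pi\mathbb Z\times\mathbb R),\ \ 0\neq Q\in\mathbb R[r]\}.$$
At each $r_0\in\mathbb R$, Taylor expansion turns an element of $R$ into a formal Laurent series in $r-r_0$, compatibly with both derivatives. Let $\operatorname{res}$ be the sum of the residues of these series. Only the zeros of $Q$ contribute, so the sum is finite. This map is $T$-linear, commutes with $\partial_t$, and kills $r$-derivatives. Nondegeneracy follows from
$$\int\operatorname{res}\Big(\frac{\phi}{Q}\cdot\frac{\chi(t)\,Q}{r-r_0}\Big)=\int\chi(t)\,\phi(t,r_0),\qquad\chi\in T.$$
So (∗) holds. By (5), the points of $\mathcal N$ with smooth $V$ form an invariant subspace, which projects onto $\mathcal S^{lin}$. Theorem A and Corollary B therefore cover every smooth potential, with no growth condition in $r$.

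### The auxiliary coordinates cannot all be discarded

The elements $(u\partial_r,0,\alpha)$ form a subalgebra of $\mathfrak k$. Hence the operators $a\Delta+V$, $V\in R$, inherit a Poisson bracket from $\mathfrak k^*$. However, both here and in [RU], the Hamiltonians also involve $v$ and $p$. We now show that some enlargement of $\mathcal S^{lin}$ is unavoidable.

We use the general notion of a *weak Poisson structure* from [NST]. It consists of an algebra $\mathcal A$ of smooth functions with a Poisson bracket, subject to two conditions:

* the differentials of elements of $\mathcal A$ separate tangent vectors;
* for each $H\in\mathcal A$, the derivation $\{\,\cdot\,,H\}$ is given by a smooth vector field, which we say $H$ generates.

**Proposition C.** *There is no weak Poisson structure on the Fréchet space $\mathcal S^{lin}$ for which every vector field $d\tilde\sigma_\mu(X)$ is generated by an element of $\mathcal A$.*

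*Proof.* Let $g=\cos t$, and let $Y_1$ correspond to the constant function $1$. It acts by the linear map $S(a\Delta+V)=-V'$. Suppose that $F$ generates the action of $Y_1$ and $K$ generates that of $Y_g$. For $G\in\mathcal A$ put $\theta G=\{G,F\}$, so that $(\theta G)(D)=dG_D(SD)$.

By the Jacobi identity and (1), $\theta K$ generates the action of $\pm M_{\dot g}$, and $\theta^2K$ generates the zero vector field. Hence
$$\theta^3K=-\{F,\theta^2K\}=0.$$
Since $S\Delta=0$, we have $d(\theta G)_\Delta=dG_\Delta\circ S$ for every $G$. It follows that $dK_\Delta\circ S^3=0$.

Every smooth potential has a smooth primitive in $r$, so $S^3$ and $S$ have the same image. Therefore $d(\theta K)_\Delta=dK_\Delta\circ S=0$. Consequently $\{G,\theta K\}(\Delta)=-\{\theta K,G\}(\Delta)=0$ for all $G\in\mathcal A$. So the vector field generated by $\theta K$ vanishes at $\Delta$. But (3) gives $d\tilde\sigma_\mu(M_{\dot g})\Delta=-2m^2\ddot g\ne0$, a contradiction. ∎
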